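\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Larger cliques in graphs with no induced four-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a graph with $n$ vertices, clique number $\omega$ and no induced $4$-cycle has at least $\frac4{11}(n-\omega)^2$ non-edges. In particular, $n^2/4$ edges force a clique on $0.1708\,n$ vertices, which answers a question of Gy\'arf\'as and S\'ark\"ozy. The previous bounds were $0.0857\,n$ in general and $0.1501\,n$, due to Fl\o ystad and Holmsen, when the clique complex is $2$-Leray. In the $2$-Leray case we improve their bound at every edge density, and by a factor $3/2$ as the density tends to $0$. We also show that $n^2/4$ edges do not force a clique on $0.2473\,n$ vertices. This answers a question of Gy\'arf\'as, Hubenko and Solymosi, and the construction disproves a conjecture of Fl\o ystad and Holmsen. Finally, we show that the Fl\o ystad--Holmsen triangle bound is false without the Leray hypothesis.
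\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$C_4$-free} if it has no induced $4$-cycle. Let $G$ have $n\ge 3$ vertices, $e$ edges, $\bar e$ non-edges, $t$ triangles and clique number $\omega$. Put
\[
\eps=e\Big/\binom n2,\qquad \tau=t\Big/\binom n3,\qquad \kappa=\omega/n .
\]
We call $G$ \emph{$2$-Leray} if the clique complex of every induced subgraph has zero homology, over a fixed field, in all dimensions at least $2$. We write $a_+=\max(a,0)$. Erd\H os asked how large $\kappa$ must be, in terms of $\eps$, in a $C_4$-free graph.

\subsection*{Previous results}
Gy\'arf\'as, Hubenko and Solymosi \cite{GHS} proved $\kappa\ge\eps^2/10$, with a refinement that has leading coefficient $1$ for small $\eps$. Holmsen \cite{H} proved
\[
\kappa\ge(1-\sqrt{1-\eps})^2 ;
\]
see Illingworth \cite{I} for an extension to graphs with no induced $K_{2,s}$. Recently Fl\o ystad and Holmsen \cite{FH} proved that $2$-Leray $C_4$-free graphs satisfy
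\begin{equation}\label{eq:FHtri}
\tau\le \eps R(\kappa),\qquad R(\kappa)=\frac{\kappa(3-\kappa^2)}{1+2\kappa-\kappa^2}.
\end{equation}
They deduced that such graphs have $\kappa\ge\kappa_{\rm FH}(\eps)-o(1)$, where $\kappa_{\rm FH}(\eps)$ is the least $\kappa\ge0$ satisfying both
\begin{align}
\eps^2-\kappa(1-\eps)&\le\eps R(\kappa),\label{eq:FHlow}\\
1-\tfrac32(1+\kappa)(1-\eps)&\le\eps R(\kappa).\label{eq:FHhigh}
\end{align}
One has $\kappa_{\rm FH}\sim\eps^2$ as $\eps\to0$, and $(1-\kappa_{\rm FH})^2\sim2(1-\eps)$ as $\eps\to1$.

Four problems were left open in these papers.
\begin{enumerate}
\item[(a)] Does $e\ge n^2/4$ force $\omega\ge n/6$? Gy\'arf\'as and S\'ark\"ozy \cite{GS} asked this, and proved it when the minimum degree is at least $n/2$.
\item[(b)] Does $e\ge n^2/4$ force $\omega\ge n/4$ \cite{GHS}? Powers of cycles show that $1/4$ could not be increased. The answer is yes for $2k$-regular graphs on $4k+1$ vertices \cite{GS}.
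\item[(c)] It is conjectured in \cite{FH} that $2$-Leray graphs with $\eps>2/g$ and no induced cycle of length $4,\dots,g$ satisfy $1-\eps\ge\frac{g(g-2)}{(g-1)^2}(1-\kappa)^2-o(1)$. The constant is $8/9$ for $g=4$ and $15/16$ for $g=5$.
\item[(d)] Does \eqref{eq:FHtri} hold for all $C_4$-free graphs \cite{FH}?
\end{enumerate}

\subsection*{New results}
Our main theorem needs no homological hypothesis and holds for every $n$.

\begin{theorem}\label{thm:main}
Every $C_4$-free graph satisfies $\bar e\ge\frac4{11}(n-\omega)^2$. Consequently
\begin{equation}\label{eq:main}
\kappa\ge1-\sqrt{\tfrac{11}{8}(1-\eps)}.
\end{equation}
\end{theorem}

Thus $e\ge n^2/4$ forces $\omega\ge(1-\sqrt{11}/4)n>0.1708\,n$, and the answer to (a) is yes. The following corollary improves Holmsen's bound at every $\eps\in(0,1)$.

\begin{corollary}\label{cor:all}
Every $C_4$-free graph satisfies $8(\eps-\kappa)_+^2\le11\kappa(1-\eps)$.
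\end{corollary}

At low densities we obtain more in the class considered in \cite{FH}.

\begin{theorem}\label{thm:leray}
Every $2$-Leray $C_4$-free graph satisfies
\begin{equation}\label{eq:cubic}
(\eps-\kappa)_+^3\le\kappa\,\eps(1-\eps)
\end{equation}
and
\begin{equation}\label{eq:small}
\eps\le\sqrt{2\kappa/3}+11\kappa^{3/4}.
\end{equation}
In particular $\kappa\ge(\frac32-o(1))\eps^2$ as $\eps\to0$.
\end{theorem}

In Section~\ref{sec:compare} we check that \eqref{eq:main} is strictly stronger than $\kappa\ge\kappa_{\rm FH}(\eps)$ for $\frac12\le\eps<1$, and that \eqref{eq:cubic} is strictly stronger for $0<\eps\le\frac12$ when combined with \eqref{eq:main}. So the clique bound of \cite{FH} is improved at every density, and for $\eps\ge\frac12$ its hypothesis is also removed.

The answers to (b), (c) and (d) are negative.

\begin{theorem}\label{thm:constr}
For every $\eps_0\in[\frac{29}{80},1)$ there is a sequence of $2$-Leray $C_4$-free graphs with $n\to\infty$, $\eps\to\eps_0$ and
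\[
(1-\eps)/(1-\kappa)^2\to15/17<8/9 .
\]
For $\eps_0=\frac12$ this means $\kappa\to1-\sqrt{17/30}=0.2472\ldots$. For every $\eps_0\in[\frac25,1)$ there is such a sequence that also has no induced $5$-cycle, with limit $105/113<15/16$ in place of $15/17$.
\end{theorem}

\begin{theorem}\label{thm:tri}
The ratio $\tau/(\kappa\eps)$ is unbounded on $C_4$-free graphs with $\omega=3$. Since $R(\kappa)\le3\kappa$, inequality \eqref{eq:FHtri} fails without the Leray hypothesis, even up to a constant factor.
\end{theorem}

The table gives the bounds on the least possible $\kappa$, rounded to three decimals.
\[
\begin{array}{c|ccc|c}
\eps&\text{\cite{H}}&\text{\cite{FH}, $2$-Leray only}&\text{Theorem \ref{thm:main}}&\text{Theorem \ref{thm:constr} (upper bound)}\\\hline
0.5&0.086&0.150&0.171&0.247\\
0.7&0.205&0.308&0.358&0.417\\
0.9&0.468&0.581&0.629&0.663
\end{array}
\]
We do not determine the best constant $c$ in $2\bar e\ge c(n-\omega)^2$. Our results place it in $[\frac8{11},\frac{15}{17}]$. Without the Leray hypothesis we also do not improve the leading coefficient of \cite{GHS} as $\eps\to0$.

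\subsection*{Method}
We write $N(v)$ and $N[v]$ for open and closed neighbourhoods. As in all the papers cited above, the starting point is the following fact.
\begin{equation}\label{eq:basic}
\text{If $u\ne v$ are non-adjacent in a $C_4$-free graph, then $N(u)\cap N(v)$ is a clique.}
\end{equation}
The earlier bounds use only that this clique has at most $\omega$ vertices. We show that on average it is substantially smaller, because the neighbourhoods cut out laminar families on a maximum clique. To obtain a suitable random maximum clique, we optimize vertex weights in the spirit of Motzkin and Straus \cite{MS}.

\section{Proof of Theorem \ref{thm:main}}

For weights $x$ on a finite set we write $x(U)=\sum_{u\in U}x_u$.

\subsection{A lemma on laminar families}

\begin{lemma}\label{lem:laminar}
Let $S$ and $B$ be finite sets with positive weights $x$, and let $h=x(S)$. Let $(T_a)_{a\in B}$ be non-empty subsets of $S$, any two of which are nested or disjoint. Suppose that
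\begin{equation}\label{eq:depth}
x(T_a)+x(\{a'\in B:T_{a'}\supseteq T_a\})\le h\qquad\text{for all }a\in B.
\end{equation}
Then for every $\theta>0$,
\[
\sum_{a\in B}x_a\bigl(x(T_a)-\theta\bigr)\le h^2-4\theta h+5\theta^2 .
\]
\end{lemma}

\begin{proof}
Scale all weights so that $\theta=1$, and discard every $a$ with $x(T_a)<1$. The right side is positive, so we may assume that some $a$ remains. Then $h\ge1$. For $1\le y\le h$ put
\[
\psi(y)=\tfrac12y^2+y-\tfrac12-\tfrac12(y-3)_+^2,\qquad A(y,h)=(h+1)y-h-\psi(y).
\]
The function $\psi$ is convex, with $\psi(1)=1$, $\psi'(y)\le y+1$ and $\psi(y)\ge4y-5$. Hence $A(1,h)=0$, the function $A$ is non-decreasing in $y$, and $A(h,h)\le h^2-4h+5$.

Moreover $A$ is superadditive in $y$. Indeed, if $y_1,y_2\ge1$ and $y=y_1+y_2\le h$, then
\[
A(y,h)-A(y_1,h)-A(y_2,h)=h+\psi(y_1)+\psi(y_2)-\psi(y)\ge y+2\psi(y/2)-\psi(y).
\]
The last expression equals $\frac12-\frac14(y-2)^2$ on $[2,3]$, equals $\frac14(y-4)^2$ on $[3,6]$, and equals $y-5$ for $y\ge6$. So it is non-negative.

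It now suffices to prove the following claim. If $1\le x(S)\le h$, all $x(T_a)\ge1$, and \eqref{eq:depth} holds, then $\sum_a x_a(x(T_a)-1)\le A(x(S),h)$.

We use induction on the cardinality of $B$. The case $B=\emptyset$ holds because $A\ge0$. Otherwise let $S_1,\dots,S_r$ be the distinct maximal sets among the $T_a$; they are disjoint. Put $y_i=x(S_i)$ and $m_i=x(\{a:T_a=S_i\})$. By \eqref{eq:depth}, $y_i\le h-m_i$, and the indices $a$ with $T_a\subsetneq S_i$ satisfy the hypotheses of the claim with $S_i$ and $h-m_i$ in place of $S$ and $h$. So the sum is at most
\[
\sum_i\bigl(m_i(y_i-1)+A(y_i,h-m_i)\bigr)=\sum_iA(y_i,h)\le A(x(S),h).\qedhere
\]
\end{proof}

\subsection{An extremal weighting}
Let $G=(V,E)$ be $C_4$-free and not complete. For non-negative weights $x$ and $U\subseteq V$, let $M(U)=\sum x_ux_v$, summed over ordered pairs of distinct non-adjacent vertices of $U$. Define
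\[
\lambda=\min\{M(V):\ x\ge0,\ \ x(V\setminus Q)\ge1\text{ for every clique }Q\}.
\]
The minimum exists, since truncating all weights at $1$ preserves feasibility. It is positive, since the support of a feasible $x$ is not a clique. The constant weighting $1/(n-\omega)$ is feasible, so $2\bar e\ge\lambda(n-\omega)^2$. It therefore suffices to derive a contradiction from the assumption
\[
\lambda\le 8/11 .
\]

Take a minimizer $x$ of smallest support, and delete the vertices of weight $0$. Until the end of this proof, $\omega$ denotes the maximum \emph{weight} of a clique. By homogeneity $x(V)=1+\omega$. Restricting $x$ to a subset and rescaling gives
\begin{equation}\label{eq:sub}
M(U)\ge\lambda\,(x(U)-\omega)_+^2\qquad\text{for all }U\subseteq V.
\end{equation}
Let $d_k=x(V\setminus N[k])$. Then $d_k>0$, since otherwise setting $x_k=0$ would give a minimizer of smaller support.

The constraints are linear, so Lagrange multipliers exist. That is, there are numbers $\alpha_K\ge0$, indexed by the cliques $K$ of weight $\omega$, such that $2d_k=\sum_{K\not\ni k}\alpha_K$ for all $k$. Multiplying by $x_k$ and summing gives $\sum_K\alpha_K=2\lambda$. Choose a random clique $K$ with probabilities $\alpha_K/(2\lambda)$, and put $q_k=\Pr(k\in K)$ and $p_k=1-q_k$. Then
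\begin{equation}\label{eq:kkt}
d_k=\lambda p_k,\qquad \sum_kx_kp_k=1,\qquad\sum_kx_kq_k=\omega .
\end{equation}
Put $\sigma=\sum_kx_kp_kq_k$. We shall estimate from both sides the \emph{deficiency}
\[
Z_k=\sum_{u\notin N[k]}x_u\,z(u,k),\qquad\text{where } z(u,k)=\omega-x(N(u)\cap N(k)).
\]
By \eqref{eq:basic}, $Z_k\ge0$. Define
\[
F_\mu(d)=\frac\mu2\bigl(2d-d^2-(d-\omega)_+^2\bigr)-d(1-d),\qquad
\Phi_\mu(H)=\frac1{20}\Bigl(3H-\frac{1-\mu}2\Bigr)_+^2 .
\]

\subsection{The deficiency is small}
Fix $k$. The set $N[k]$ has weight $1+\omega-d_k$. So a vertex $u\notin N[k]$ has non-neighbours of total weight $1-d_k+z(u,k)$ in $N[k]$. Therefore
\[
\lambda=M(N[k])+M(V\setminus N[k])+2d_k(1-d_k)+2Z_k .
\]
By \eqref{eq:sub}, the first two terms are at least $\lambda(1-d_k)^2$ and $\lambda(d_k-\omega)_+^2$. Hence
\begin{equation}\label{eq:Zupper}
0\le Z_k\le F_\lambda(\lambda p_k).
\end{equation}

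\subsection{The deficiency is large}
We claim that
\begin{equation}\label{eq:Zlower}
\sum_kx_kq_kZ_k\ge\Phi_\lambda(\lambda\sigma).
\end{equation}
Fix a clique $K$ of weight $\omega$, and let $C=V\setminus K$, so that $x(C)=1$. For $u\in C$ put $S_u=K\setminus N(u)$ and $h_u=x(S_u)$. Let
\[
H_K=\sum_{u\in C}x_uh_u=\sum_{k\in K}x_kd_k .
\]
If $a,u\in C$ are adjacent, then $S_a$ and $S_u$ are nested. Otherwise $k\in S_a\setminus S_u$ and $k'\in S_u\setminus S_a$ would give an induced $4$-cycle $a,u,k,k'$.

Fix $u\in C$. Let $B_u=\{a\in C\cap N(u):S_a\subsetneq S_u\}$, and put $T_a=S_u\setminus S_a$ for $a\in B_u$. By nestedness, every $k\in S_u$ satisfies
\[
N(u)\cap N(k)=(K\setminus S_u)\cup\{a\in B_u:k\in T_a\}.
\]
It follows that
\[
\sum_{k\in S_u}x_k\,z(u,k)=h_u^2-\sum_{a\in B_u}x_a\,x(T_a).
\]
If $T_a$ and $T_{a'}$ meet and $a\ne a'$, then $a$ and $a'$ are adjacent by \eqref{eq:basic}, so $T_a$ and $T_{a'}$ are nested. Also $\{a'\in B_u:T_{a'}\supseteq T_a\}\cup(K\setminus S_a)$ is a clique. Its first part therefore has weight at most $h_a=h_u-x(T_a)$, which is condition \eqref{eq:depth}. By Lemma~\ref{lem:laminar},
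\[
\sum_{k\in S_u}x_k\,z(u,k)\ge4\theta h_u-5\theta^2-\theta\,x(B_u)\qquad(\theta>0).
\]
We cannot have both $a\in B_u$ and $u\in B_a$, and $M(C)=\lambda-2H_K$. Thus
\[
\sum_{u\in C}x_u\,x(B_u)\le\frac{1-M(C)}2=\frac{1-\lambda}2+H_K .
\]
Multiplying the previous inequality by $x_u$ and summing over $u\in C$ gives
\[
\sum_{k\in K}x_kZ_k\ge\theta\Bigl(3H_K-\frac{1-\lambda}2\Bigr)-5\theta^2 .
\]
Now average over the random clique $K$. By \eqref{eq:kkt}, the mean of $H_K$ is $\lambda\sigma$. Taking the supremum over $\theta>0$ proves \eqref{eq:Zlower}.

\subsection{Replacing $\lambda$ by $8/11$}
By \eqref{eq:Zupper} and \eqref{eq:Zlower}, the inequalities
\begin{equation}\label{eq:star}
F_\mu(\mu p_k)\ge0\ \text{ for all }k,\qquad\quad
\sum_kx_kq_kF_\mu(\mu p_k)\ge\Phi_\mu(\mu\sigma)
\end{equation}
hold for $\mu=\lambda$. We keep $x,p,q,\omega$ fixed and show that they also hold for $\mu=\frac8{11}$. For $0<\mu\le\frac8{11}$ and $0\le p\le1$,
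\begin{equation}\label{eq:deriv}
\frac{\partial}{\partial\mu}\frac{F_\mu(\mu p)}\mu
=p\bigl(1+p-\mu p-(\mu p-\omega)_+\bigr)\ge p(1+p-2\mu p)\ge\frac6{11}p .
\end{equation}
So the first inequality in \eqref{eq:star} holds at $\mu=\frac8{11}$. Write $F=F_{8/11}$ and $\Phi=\Phi_{8/11}$. Dropping the term $(d-\omega)_+^2$ gives
\begin{equation}\label{eq:crude}
F(d)\le\tfrac7{11}\,d\,\bigl(d-\tfrac37\bigr).
\end{equation}
Since $p_k>0$, it follows that $\frac8{11}p_k\ge\frac37$. Thus $q_k\le\frac{23}{56}$ for all $k$, and so $\sigma\le\frac{23}{56}$. Consequently
\[
\frac{\partial}{\partial\mu}\frac{\Phi_\mu(\mu\sigma)}\mu\le\frac3{10}\sigma\Bigl(3\sigma+\frac12\Bigr)\le\frac6{11}\sigma .
\]
By \eqref{eq:deriv}, the derivative of $\mu^{-1}\sum_kx_kq_kF_\mu(\mu p_k)$ is at least $\frac6{11}\sigma$. So the second inequality in \eqref{eq:star} also holds at $\mu=\frac8{11}$.

\subsection{The contradiction}
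Choose a random vertex $k$ with probabilities $x_kp_k$. Put $d=\frac8{11}p_k$ and $y=\frac8{11}-d=\frac8{11}q_k$. Then
\[
\tfrac37\le d\le\tfrac8{11},\qquad \E[y/d]=\omega,\qquad H:=\E y=\tfrac8{11}\sigma .
\]
The second inequality in \eqref{eq:star} says that
\[
W:=\E\Bigl[\frac yd\,F(d)\Bigr]\ge\Phi(H)=\frac1{20}\Bigl(3H-\frac3{22}\Bigr)_+^2 .
\]
We show that in fact $W<\Phi(H)$. Note that $\Phi$ is convex and $0\le\Phi'(s)\le\frac9{10}s$ for $s\ge0$.

\medskip\noindent\emph{Case 1: $\omega>3/7$.}
By \eqref{eq:crude}, $W\le\frac7{11}\E[y(d-\frac37)]$. Using first $d-\frac37=\frac{23}{77}-y$ and Jensen's inequality, and then $y\le\frac8{11}\cdot\frac yd$, we obtain the two bounds
\[
W\le\tfrac7{11}H\bigl(\tfrac{23}{77}-H\bigr),\qquad
W\le\tfrac{56}{121}\bigl(H-\tfrac37\omega\bigr)\le\tfrac{56}{121}\bigl(H-\tfrac9{49}\bigr).
\]
At $H=0.209$ both bounds are less than $0.012$, whereas $\Phi(0.209)>0.012$. For $H\ge0.209$ the first bound decreases and $\Phi$ increases. For $H\le0.209$ the second bound minus $\Phi(H)$ is increasing in $H$. So $W<\Phi(H)$ in both ranges.

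\medskip\noindent\emph{Case 2: $\omega\le3/7$.}
Now $d\ge\omega$, so $F(d)=\frac8{11}\omega d-\frac4{11}\omega^2-\frac3{11}d(1-d)$. Since $1-d=\frac3{11}+y$,
\[
W=\bigl(\tfrac8{11}\omega-\tfrac9{121}\bigr)H-\tfrac3{11}\E y^2-\tfrac4{11}\omega^3 .
\]
We compare with the case in which $d$ is constant. Put
\[
d_0=\frac8{11(1+\omega)},\qquad y_0=\tfrac8{11}-d_0=\omega d_0,\qquad
W_0=\bigl(\tfrac8{11}\omega-\tfrac9{121}\bigr)y_0-\tfrac3{11}y_0^2-\tfrac4{11}\omega^3 .
\]
The identity $\E[y/d]=\omega$ says that $\E[1/d]=1/d_0$. Hence
\[
\Delta:=y_0-H=\E d-d_0=\E\frac{(d-d_0)^2}d .
\]
So $\Delta\ge0$ and $\E(y-y_0)^2\ge\frac37\Delta$. This gives $\E y^2\ge y_0^2-2y_0\Delta+\frac37\Delta$. By convexity, $\Phi(H)\ge\Phi(y_0)-\frac9{10}y_0\Delta$. Together these yield
\[
W-\Phi(H)\le W_0-\Phi(y_0)+\Delta\Bigl(\frac{159}{110}y_0-\frac8{11}\omega-\frac{36}{847}\Bigr).
\]
The coefficient of $\Delta$ is negative, because
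\[
\frac{159}{110}y_0-\frac8{11}\omega=\frac8{11}\cdot\frac{\omega(\frac{49}{110}-\omega)}{1+\omega}\le\frac2{11}\Bigl(\frac{49}{110}\Bigr)^2<0.04<\frac{36}{847}.
\]
It remains to prove $W_0<\Phi(y_0)$. If $\omega\le\frac1{15}$, then $W_0<0\le\Phi(y_0)$. If $\omega>\frac1{15}$, then $\Phi(y_0)=\frac{9(15\omega-1)^2}{9680(1+\omega)^2}$, and
\begin{align*}
106480\,&(1+\omega)^2\bigl(\Phi(y_0)-W_0\bigr)\\
&=38720\omega^5+77440\omega^4-17600\omega^3-12925\omega^2+2790\omega+99\\
&=(10\omega-3)^2(380\omega^3+990\omega^2+383\omega+11)\\
&\qquad+720\omega^5+1240\omega^4+80\omega^3+45\omega^2+3\omega\ >\ 0 .
\end{align*}

This contradiction proves $\bar e\ge\frac4{11}(n-\omega)^2$, where $\omega$ again denotes the ordinary clique number. Inequality \eqref{eq:main} follows since $1-\eps\ge2\bar e/n^2$. \qed

\medskip
From now on put $D_v=|N[v]|$, and let $D$ be the average of the $D_v$. Note that $D\ge\eps n$ and $2\bar e=n(n-D)$.

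\begin{proof}[Proof of Corollary \ref{cor:all}]
As in \cite{H}, we count non-edges inside neighbourhoods. By Theorem~\ref{thm:main}, the set $N[v]$ contains at least $\frac4{11}(D_v-\omega)_+^2$ non-edges. By \eqref{eq:basic}, each non-edge lies in at most $\omega$ of these sets. Jensen's inequality gives $\frac8{11}(D-\omega)_+^2\le\omega(n-D)$. Now use $D\ge\eps n$.
\end{proof}

\section{Proof of Theorem \ref{thm:leray}}

\subsection{A triangle bound}
We replace \eqref{eq:FHtri} by a bound in terms of the degrees. The use of generic linear algebra to count faces of Leray complexes goes back to Kalai \cite{K}.

\begin{lemma}\label{lem:tri}
Every $2$-Leray graph satisfies $t+e\le\omega e$ and
\[
6t+6e+n\le\sum_v\frac{D_v^3-(D_v-\omega)_+^3}{D_v}.
\]
\end{lemma}

\begin{proof}
We may extend the field so that it is infinite. Let $\mathcal R$ be the Stanley--Reisner ring of the clique complex, with variables $X_v$. It has Krull dimension $\omega$. By Hochster's formula \cite[Corollary 5.12]{MiS} it has regularity at most $2$. Let $\ell_1,\dots,\ell_\omega$ be general linear forms, and put $\mathcal R^j=\mathcal R/(\ell_1,\dots,\ell_j)$. Factoring out a general linear form does not increase regularity, and the regularity of an Artinian graded ring is its top degree \cite[Chapter 4]{E}. So $\mathcal R^\omega_3=0$. Since $\dim\mathcal R^j_3\le\dim\mathcal R^{j+1}_3+\dim\mathcal R^j_2$, we get
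\[
n+2e+t=\dim\mathcal R_3\le\sum_{j=0}^{\omega-1}\dim\mathcal R^j_2 .
\]

Order the vertices, and let $b_v$ be the number of neighbours of $v$ that precede $v$. Divide the monomial basis of $\mathcal R_2$ into blocks, where block $v$ consists of the $b_v+1$ monomials $X_uX_v$ with $u\in N[v]$ and $u\le v$. The elements $X_v\ell_1,\dots,X_v\ell_j$ have zero components in the blocks before $v$. Their components in block $v$ have rank $\min(j,b_v+1)$. Hence $\dim\mathcal R^j_2\le\sum_v(b_v+1-j)_+$. The term $j=0$ equals $n+e$, so
\[
t+e\le\sum_v\sum_{j=0}^{\omega-2}(b_v-j)_+ .
\]
The right side is at most $\omega e$, which is the first assertion.

In a uniformly random order, $b_v$ is uniform on $\{0,\dots,D_v-1\}$. The inner sum then has mean
\[
\frac1{D_v}\left[\binom{D_v+1}3-\binom{(D_v-\omega)_++2}3\right]\le\frac{D_v^3-D_v-(D_v-\omega)_+^3}{6D_v}.
\]
This gives the second assertion.
\end{proof}

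\begin{proof}[Proof of \eqref{eq:cubic}]
Count the triples $(u,v,w)$ with $u,w\in N[v]$. Exactly $6t+6e+n$ of them have $u$ and $w$ equal or adjacent. So by \eqref{eq:basic},
\begin{equation}\label{eq:squares}
\sum_vD_v^2\le6t+6e+n+\omega n(n-D).
\end{equation}
Lemma~\ref{lem:tri} now gives $\sum_v(D_v-\omega)_+^3/D_v\le\omega n(n-D)$. The function $s\mapsto(s-\omega)_+^3/s$ is convex and non-decreasing. Jensen's inequality and $D\ge\eps n$ complete the proof.
\end{proof}

\subsection{Paths with three edges}
A \emph{domino} is a $6$-cycle with one chord joining opposite vertices. A \emph{biclique} is a complete bipartite subgraph with both sides non-empty. A bipartite graph is \emph{distance-hereditary} exactly when it has no induced domino and no induced cycle of length at least $6$. By a theorem of Bandelt and Mulder \cite{BM}, every non-empty such graph has a vertex of degree at most $1$, or two vertices with the same neighbourhood.

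\begin{lemma}\label{lem:bdh}
Let $\Gamma$ be a bipartite distance-hereditary graph in which every biclique has at most $\omega$ vertices, where $\omega\ge1$. Then $|E(\Gamma)|\le\frac\omega3|V(\Gamma)|$.
\end{lemma}

\begin{proof}
For $0<f\le c\le3$ put $p=(f-1)_+$ and
\[
\Psi(f,c)=\max\bigl\{f(c-2),\ p(c-1)-p^2/4\bigr\}.
\]
Then $0\le\Psi(f,c)\le f$ and $\Psi(f,f)=\frac34p^2$. The function $\Psi$ is convex and non-decreasing in $c$. Also $\Psi(f,c)/f$ is non-decreasing in $f$. Indeed, for $f>1$ the derivative of $(p(c-1)-p^2/4)/(p+1)$ has the sign of $c-1-p/2-p^2/4$, which is at least $p/2-p^2/4\ge0$.

Suppose the vertices carry labels $0<f_v\le c_v$ such that
\begin{enumerate}
\item[(i)] every biclique has total $f$-weight at most $3$, and
\item[(ii)] $c_v+f(N(v))\le3$ for all $v$.
\end{enumerate}
We prove by induction on the number of vertices that
\[
\sum_{uv\in E(\Gamma)}f_uf_v+\sum_v\bigl(\Psi(f_v,c_v)-f_v\bigr)\le0 .
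\]
The lemma follows by taking $f_v=c_v=3/\omega$ and using $\Psi\ge0$. Each of the following reductions preserves (i) and (ii), and we check that it does not decrease the left side.

\emph{An isolated vertex} can be deleted, since $\Psi(f,c)\le f$.

\emph{Two vertices $u,v$ with the same non-empty neighbourhood} can be merged into one vertex with labels $f=f_u+f_v$ and $c=\max(c_u,c_v,f)$. Condition (ii) for the new vertex follows from (i) and (ii). Monotonicity gives $\Psi(f_u,c_u)+\Psi(f_v,c_v)\le\Psi(f,c)$.

\emph{A vertex $v$ with a single neighbour $u$} can be deleted if we replace $c_u$ by $c_u+f_v$. Write $f=f_u$, $g=f_v$, $a=f-1$ and $b=(g-1)_+$. Since $c_v\le3-f$, the terms removed sum to at most
\[
g(f-1)+\Psi(g,3-f)=\max\bigl\{0,\ ga+b(1-a)-b^2/4\bigr\}.
\]
By convexity, $\Psi(f,c_u)$ increases by at least $\delta=\Psi(f,f+g)-\frac34a_+^2$, and $\delta\ge0$. If $g\le1$, then $b=0$, and the second expression in the definition of $\Psi$ gives $\delta\ge ga_+$. This suffices. If $g>1$, then $ga+b(1-a)=a+b$, and the first expression gives
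\[
\delta-\Bigl(a+b-\frac{b^2}4\Bigr)\ge(1+a)(a+b)-\frac34a_+^2-a-b+\frac{b^2}4=\Bigl(a+\frac b2\Bigr)^2-\frac34a_+^2\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:paths}
In a $2$-Leray $C_4$-free graph, two distinct non-adjacent vertices $u,v$ are joined by at most $\frac\omega3(\deg u+\deg v)$ induced paths with three edges.
\end{lemma}

\begin{proof}
These paths correspond to the edges of the bipartite graph $\Gamma$ between $N(u)\setminus N(v)$ and $N(v)\setminus N(u)$. Two vertices on the same side with a common neighbour in $\Gamma$ are adjacent in $G$. This follows from \eqref{eq:basic}, applied to that neighbour and $u$ or $v$. So bicliques of $\Gamma$ are cliques of $G$. By Lemma~\ref{lem:bdh}, it suffices to show that $\Gamma$ is distance-hereditary.

If $\Gamma$ had an induced domino, its four vertices of degree $2$ would induce a $4$-cycle in $G$.

Suppose $a_1b_1a_2b_2\dots a_rb_r$ is an induced cycle of $\Gamma$, with $r\ge3$ and all $a_i\in N(u)$. With indices modulo $r$, the triangles
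\[
ua_ia_{i+1},\qquad a_ib_ia_{i+1},\qquad b_ia_{i+1}b_{i+1},\qquad vb_ib_{i+1}
\]
form a triangulated $2$-sphere. In the subgraph of $G$ induced on these $2r+2$ vertices, $a_1b_1a_2$ is a maximal clique. So the sphere is not a boundary in its clique complex. This contradicts the Leray condition.
\end{proof}

\begin{proof}[Proof of \eqref{eq:small}]
Lemma~\ref{lem:tri} gives $6t+6e+n\le3\omega nD$. So $\sum_vD_v^2\le3\omega n^2$ by \eqref{eq:squares}. Delete all edges at vertices of degree greater than $L=\kappa^{1/4}n$. At most $3\omega n^2/L=3\kappa^{3/4}n^2$ edges are lost. The resulting graph $G'$ is an induced subgraph of $G$ together with isolated vertices, so it is $2$-Leray and $C_4$-free. Its average degree $d$ satisfies
\[
d\ge\eps(n-1)-6\kappa^{3/4}n\ge(\eps-7\kappa^{3/4})n .
\]
We may assume $d>0$.

Let $P$ be the number of ordered induced paths $(u,a,b,v)$ in $G'$. Lemma~\ref{lem:paths} gives $P\le\frac23\omega n^2d$. On the other hand, let an ordered edge $(a,b)$ of $G'$ lie in $s$ triangles. Since $G'$ is $C_4$-free, this edge is the middle of exactly
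\[
(\deg a-1-s)(\deg b-1-s)\ge\deg a\,\deg b-2L(s+1)
\]
such paths. The sum of $\deg a\,\deg b$ over ordered edges counts walks with three edges. It is at least $nd^3$ by the Blakley--Roy inequality \cite{BR}. The sum of $s+1$ is $6t(G')+2e(G')$, which is at most $3\omega nd$ by Lemma~\ref{lem:tri}. Thus $P\ge nd^3-6L\omega nd$. Comparing the two bounds on $P$,
\[
(d/n)^2\le\tfrac23\kappa+6\kappa^{5/4}\le\bigl(\sqrt{2\kappa/3}+4\kappa^{3/4}\bigr)^2 .
\]
This proves \eqref{eq:small}.
\end{proof}

\section{Comparison with the earlier bounds}\label{sec:compare}

Fix $\eps\in(0,1)$. At Holmsen's value $\kappa=(1-\sqrt{1-\eps})^2$ one has $(\eps-\kappa)^2=4\kappa(1-\eps)$. So Corollary~\ref{cor:all} excludes this value and all smaller ones.

If $\eps\ge\frac12$, let $\kappa$ be the right side of \eqref{eq:main}. If $\eps<\frac12$, let $\kappa$ be the least non-negative number satisfying \eqref{eq:main} and \eqref{eq:cubic}. In both cases $0<\kappa\le\eps$. We show that \eqref{eq:FHlow} and \eqref{eq:FHhigh} hold strictly at $\kappa$. By continuity this gives $\kappa>\kappa_{\rm FH}(\eps)$.

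Inequality \eqref{eq:FHhigh} is equivalent to
\[
1-\eps\ge\frac{2(1+\kappa)}{3+3\kappa+3\kappa^2-\kappa^3}\,(1-\kappa)^2 .
\]
The coefficient is at most $\frac23<\frac8{11}$, so this holds strictly by \eqref{eq:main}.

With $Q=1+2\kappa-\kappa^2$, inequality \eqref{eq:FHlow} reads
\begin{equation}\label{eq:low2}
\eps^2-\kappa(1-\eps)\le3\kappa\eps-2\eps\kappa^2(3-\kappa)/Q .
\end{equation}
Suppose $\eps\ge\frac12$. Then $\kappa>\frac9{64}$, so $1-\eps=\frac8{11}(1-\kappa)^2>(1-\kappa)^2/(1+\sqrt\kappa)$. This rearranges to $\eps-\kappa<(1-\kappa)\sqrt\kappa$. Squaring shows that the left side of \eqref{eq:low2} is less than $3\kappa\eps-\kappa^2(3-\kappa)$. Since $2\eps\le2-(1-\kappa)^2=Q$, inequality \eqref{eq:low2} is strict.

Suppose $\eps<\frac12$, and put $r=\kappa/\eps\in[2\kappa,1]$. By \eqref{eq:cubic}, the left side of \eqref{eq:low2} is at most
\[
3\kappa\eps-\eps\kappa\,r(3-r)\le3\kappa\eps-2\eps\kappa^2(3-2\kappa).
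\]
Since $(3-2\kappa)Q-(3-\kappa)=\kappa(1-\kappa)(5-2\kappa)>0$, inequality \eqref{eq:low2} is again strict.

\section{Constructions}

\begin{proof}[Proof of Theorem \ref{thm:constr}]
Let $\Gamma$ be a cubic graph on $N$ vertices with girth greater than $g$, where $g\ge4$. Let $1\le s\le m$ be integers. Replace each vertex $u$ of $\Gamma$ by a clique $V_u=\{u\}\times\{1,\dots,m\}$. For each edge $uv$ of $\Gamma$, join $(u,i)$ to $(v,j)$ if and only if $i+j\ge s+2$. Call the resulting graph $G$.

Every clique of $G$ lies in $V_u\cup V_v$ for some edge $uv$. It misses an end of each of the $s$ disjoint non-edges $\{(u,i),(v,s+1-i)\}$. On the other hand, $V_u\cup\{(v,j):j>s\}$ is a clique. Hence $\omega=2m-s$, and
\[
n-\omega=(N-2)m+s,\qquad 2\bar e=N(N-4)m^2+\tfrac32Ns(s+1).
\]

For an edge $uv$, the graph $G[V_u\cup V_v]$ consists of two cliques with nested neighbourhoods between them, so it is chordal. Any set of at most $g$ vertices of $G$ lies over an induced forest of $\Gamma$. The part of $G$ over that forest is obtained by gluing chordal graphs along cliques, so it is chordal. Thus $G$ has no induced cycle of length $4,\dots,g$.

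Next let $U\subseteq V(G)$. The clique complex of $G[U]$ is the union, over the edges $uv$, of the clique complexes of the chordal graphs $G[U\cap(V_u\cup V_v)]$. These have no homology in positive dimensions. Add them one at a time. Each meets the union of its predecessors in at most two disjoint simplices. By the Mayer--Vietoris sequence, no homology arises in dimensions at least $2$. So $G$ is $2$-Leray.

For the Petersen graph ($N=10$, $g=4$) take $m=2r$ and $s=r$. Then
\[
n=20r,\qquad n-\omega=17r,\qquad 2\bar e=255r^2+15r .
\]
As $r\to\infty$ we get $\eps\to\frac{29}{80}$ and $2\bar e/(n-\omega)^2\to\frac{15}{17}$.

For the Heawood graph ($N=14$, $g=5$) take $m=9r$ and $s=5r$. Then
\[
n=126r,\qquad n-\omega=113r,\qquad 2\bar e=11865r^2+105r .
\]
Here $\eps\to0.252\ldots$ and $2\bar e/(n-\omega)^2\to\frac{105}{113}$.

Finally, as in \cite{FH}, add vertices adjacent to all others. This changes neither $\bar e$ nor $n-\omega$, and it creates no induced cycle of length at least $4$. It preserves the Leray condition, because the new induced subcomplexes are cones. Adding a suitable number of such vertices gives any larger limiting edge density.
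\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Fix a prime $p$, and let $q$ be a large power of $p$. Put $m=p^2+p+1$ and $N=q^2+q+1$. Let $\Pi$ be the point--line incidence graph of the projective plane over $\mathbb F_q$; it has girth $6$. By a \emph{subplane} we mean an image under $\mathrm{PGL}_3(q)$ of the set of points and lines defined over $\mathbb F_p$. A subplane has $2m$ vertices and spans $(p+1)m$ edges of $\Pi$. It contains every common neighbour of any two of its vertices.

The non-edges of $\Pi$ form three orbits: two points, two lines, and a point with a line not through it. Each orbit has size at least $\binom N2$. So a random subplane contains a given non-edge with probability at most $\binom{2m}2/\binom N2$. Let $\mathcal F$ be a maximal family of subplanes, no two of which share a non-edge. Every subplane shares a non-edge with some member of $\mathcal F$. Hence, by the union bound,
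\[
|\mathcal F|\ge\binom N2\Big/\binom{2m}2^2 ,
\]
which has order $q^4$.

Form $G$ from $\Pi$ by adding, for each $F\in\mathcal F$, a new vertex with neighbourhood $F$. The new vertices are pairwise non-adjacent, and $\omega(G)=3$. An induced $4$-cycle would have to contain one or two new vertices. With one, two vertices of a subplane would have a common neighbour in $\Pi$ outside that subplane. With two, two members of $\mathcal F$ would share a non-edge. Both are impossible, so $G$ is $C_4$-free. As $q\to\infty$,
\[
\frac{\tau}{\kappa\eps}=\frac n{n-2}\cdot\frac te\ge\frac{(p+1)m|\mathcal F|}{(q+1)N+2m|\mathcal F|}\longrightarrow\frac{p+1}2 .
\]
Since $p$ is arbitrary, the ratio is unbounded.
\end{proof}

\end{document}
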